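\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diag}{diag}

\title{Odd realisation numbers in every dimension greater than one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The realisation number of a rigid graph counts its complex realisations with given generic edge lengths.
Dewar, Nixon and Smith recently found infinitely many minimally rigid graphs in the plane for which this number is odd.
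We prove that such graphs exist in every dimension $d\geq 2$ and on every sufficiently large number $n$ of vertices.
In fact there are $n^{(d-1)n}e^{O(n)}$ of them, which matches the number of all minimally $d$-rigid graphs up to an exponential factor.
We also show, without assuming minimality, that an odd realisation number greater than one rules out every non-spanning rigid subgraph on more than $d$ vertices.
In contrast to the planar case, it does not rule out redundant edges when $d\geq 4$.
\end{abstract}

\section{Introduction}

A framework $(G,p)$ in $\CC^d$ consists of a finite simple graph $G=(V,E)$ and a map $p:V\to\CC^d$.
The squared length of an edge $vw$ is $\|p(v)-p(w)\|^2$, where $\|x\|^2=\sum_i x_i^2$.
For generic $p$, the number of frameworks with the same squared edge lengths as $(G,p)$, counted up to isometry, depends only on $G$.
It is called the \emph{$d$-realisation number} $c_d(G)$.
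The graph is \emph{$d$-rigid} when $c_d(G)$ is finite, and \emph{globally $d$-rigid} when $c_d(G)=1$.
Both notions agree with their real counterparts; see \cite{GT,DNS1}.

By work of Gortler, Healy and Thurston \cite{GHT}, a generic real rigid framework has either one real realisation or an even number of them.
Complex realisations behave differently: Jackson and Owen \cite{JO} found a graph on eight vertices with $c_2(G)=45$.
Dewar, Nixon and Smith \cite{DNS2} studied this phenomenon and proved the following.
\begin{enumerate}
\item A minimally $d$-rigid graph with $c_d(G)>1$ odd has no proper $d$-rigid subgraph on more than $d$ vertices \cite[Thm 1.1]{DNS2}.
\item A $2$-rigid graph with $c_2(G)>1$ odd is minimally $2$-rigid \cite[Cor.~3.7]{DNS2}.
\item Infinitely many minimally $2$-rigid graphs have $c_2(G)$ odd \cite[Thm 1.2]{DNS2}.
\end{enumerate}
For $d=1$ no odd value other than one occurs.
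For $d\geq3$ we have not found any example in the literature.
The proofs of the third result use the calligraphs of \cite{GEL}, which are specific to dimension two.
Coning does not transfer the result either, as the realisation number of a cone counts realisations on a sphere \cite{DG}.

\subsection{Our contributions}

We first remove the minimality hypothesis from the structural theorem.

\begin{theorem}\label{thm:structure}
Let $G$ be a $d$-rigid graph with $c_d(G)$ odd and greater than one.
Then every $d$-rigid subgraph of $G$ with at least $d+1$ vertices is spanning.
\end{theorem}

This leaves room for redundant edges, and we show that they do occur.
We write $G*K_t$ for the graph obtained from $G$ by adding $t$ vertices adjacent to each other and to all of $G$.

\begin{theorem}\label{thm:redundant}
For every $d\geq4$ we have $c_d(K_{6,9}*K_{d-4})=325$, and this graph is not minimally $d$-rigid.
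\end{theorem}

So the second result above fails for every $d\geq4$. We do not know whether it holds for $d=3$.
Our main theorem extends the third result to every dimension in which it can hold, and strengthens it in the plane.

\begin{theorem}\label{thm:main}
For every $d\geq2$ there is $\gamma>0$ such that, for all sufficiently large $n$, at least $\gamma^n n^{(d-1)n}$ pairwise non-isomorphic minimally $d$-rigid graphs on $n$ vertices have an odd $d$-realisation number greater than one.
\end{theorem}

The bound is best possible apart from the value of $\gamma$.
Indeed, a minimally $d$-rigid graph is one of at most $4^n$ unlabelled trees together with fewer than $(d-1)n$ further edges, so there are at most $n^{(d-1)n}e^{O(n)}$ such graphs in total.

To prove Theorem~\ref{thm:main} we delete an edge and count the poles of its squared length on the resulting configuration curve.
Only poles of odd degree affect the parity, and we build graphs with exactly four of these.
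Valuations on configuration curves were used earlier, to study flexibility in the plane, by Grasegger, Legersk\'y and Schicho \cite{GLS}.

\subsection{Layout of paper}

Section~\ref{sec:prelim} describes realisation numbers in terms of fields and valuations.
Theorems~\ref{thm:structure} and~\ref{thm:redundant} are proved in Section~\ref{sec:structure}.
In Section~\ref{sec:towers} we give a criterion for a graph built in layers to have odd realisation number.
We apply it for $d\geq3$ and for $d=2$ in Section~\ref{sec:families}, and deduce Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

We assume that $d\geq2$.
For a symmetric matrix $M$ we write $M(x,y)=x^TMy$ and $M(x)=M(x,x)$.

\subsection{Realisation numbers}

Let $G=(V,E)$ have $n\geq d+1$ vertices.
Regard the coordinates of $p$ as indeterminates, put $\ell_{vw}=\|p(v)-p(w)\|^2$, and define
\[
k(G)=\CC(\ell_{vw}:vw\in E)\ \subseteq\ L(G)=\CC(\ell_{vw}:v,w\in V).
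\]
The field $L(G)$ has transcendence degree $dn-\binom{d+1}{2}$.
It contains the affine coordinates of every vertex with respect to any $d+1$ vertices.
An affinely spanning realisation is determined up to isometry by its squared distances \cite{GT}.
Hence $G$ is $d$-rigid exactly when $L(G)/k(G)$ is finite, and then
\[
c_d(G)=[L(G):k(G)].
\]
We call $G$ \emph{independent} if the $\ell_{vw}$ with $vw\in E$ are algebraically independent.
The minimally $d$-rigid graphs are the independent graphs with $dn-\binom{d+1}{2}$ edges.

We will use Hendrickson's theorem \cite{Hen}: a globally $d$-rigid graph on at least $d+2$ vertices is $(d+1)$-connected and is not minimally $d$-rigid.

\subsection{Mechanisms and their poles}

A \emph{mechanism} is an independent graph $F$ with $n\geq d+2$ vertices and $dn-\binom{d+1}{2}-1$ edges.
Then $L(F)$ is a function field in one variable over $k(F)$.
A \emph{place} of $F$ is a surjective valuation $\nu:L(F)^\times\to\mathbb{Z}$ that is trivial on $k(F)$.
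We write $\mathcal{O}_\nu$ for its completed valuation ring, $\kappa(\nu)$ for its residue field, and a bar for residues.
A matrix is \emph{unimodular} if it is invertible over $\mathcal{O}_\nu$.
The \emph{degree} of $\nu$ is $[\kappa(\nu):k(F)]$, and we call $\nu$ \emph{odd} or \emph{even} according to its degree.
A \emph{pole} of $F$ is a place with $\nu(\ell_{vw})<0$ for some pair $v,w$.
For such a pair $\ell_{vw}$ is transcendental over $k(F)$.
So $F+vw$ is minimally $d$-rigid, and by \cite[Thm 1.4.11]{Sti},
\begin{equation}\label{eq:poles}
c_d(F+vw)=\sum_{\nu}\deg(\nu)\max\{0,-\nu(\ell_{vw})\}.
\end{equation}

Let $F'$ be a \emph{$0$-extension} of $F$, that is, add a vertex $v$ joined to a set $N(v)$ of $d$ vertices.
(The notation $N(v)$ will always mean these $d$ vertices, even if $v$ gains neighbours later.)
Then $F'$ is a mechanism, and the new lengths $\lambda_w=\ell_{vw}$, $w\in N(v)$, are algebraically independent over $L(F)$.
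The field $L(F')$ is the quadratic extension of $L(F)(\lambda)$ given by choosing one of the two positions for $v$.

A place $\nu'$ of $F'$ \emph{lies over} a place $\nu$ of $F$ if it restricts to a positive multiple of $\nu$.
The residues of the $\lambda_w$ are algebraically independent over $k(F)$, and hence over $\kappa(\nu)$.
Thus $\nu'$ induces the Gauss extension of $\nu$ on $L(F)(\lambda)$, which has residue field $\kappa(\nu)(\lambda)$.
In particular $\deg\nu$ divides $\deg\nu'$, so every place over an even place is even.

Suppose that, in some coordinates $z$ over the completion, the two positions of $v$ are the solutions of several linear equations and one quadratic equation.
Suppose also that the coefficients lie in $\mathcal{O}_\nu[\lambda]$, with $\lambda$ appearing only in the constant terms.
Taking residues gives the \emph{residual system}.
We call the system \emph{proper} if the residual linear equations are independent and define a line, on which the residual quadratic equation has degree exactly two.

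\begin{lemma}\label{lem:split}
For a proper system, $z$ is integral at every place over $\nu$. Moreover:
\begin{enumerate}
\item If the residual system defines a reduced irreducible variety in the unknowns $(z,\lambda)$, then every place over $\nu$ is even. We say that $v$ is \emph{inert} at $\nu$.
\item If the residual system has two distinct solutions over $\kappa(\nu)(\lambda)$, then exactly two places lie over $\nu$, one for each solution. Both restrict to $\nu$ and have the same degree as $\nu$. We say that $v$ \emph{splits} at $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Solving the linear equations leaves a monic quadratic $g\in\mathcal{O}_\nu[\lambda][T]$, whose roots are integral.
In the first case $\bar g$ is irreducible over $\kappa(\nu)(\lambda)$ by Gauss's lemma, so the residue degree doubles.
In the second case Hensel's lemma gives two roots of $g$ in the completion of $L(F)(\lambda)$.
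\end{proof}

A \emph{layer} over $F$ is a set of new vertices, each joined to $d$ vertices of $F$, which do not all have the same neighbourhood.
The point of this definition is that adding a layer creates no new odd poles.

\begin{lemma}\label{lem:layer}
Let $F'$ be obtained by adding a layer to a mechanism $F$.
Then every odd pole of $F'$ lies over an odd pole of $F$.
\end{lemma}

\begin{proof}
Let $\nu'$ be a pole of $F'$ at which all squared distances within $F$ are integral. We must show that $\nu'$ is even.
The residues of these distances form a point of the variety $\mathcal{D}$ of squared distances of $n=|V(F)|$ points in $d$-space.
The edge lengths of $F$ remain algebraically independent, so this point lies in no subvariety of $\mathcal{D}$ of codimension two defined over $\CC$.
The locus where the Gram matrix has rank less than $d$ has codimension $n-d\geq2$.
Hence some $d+1$ vertices give affine coordinates in which the quadratic form $Q$ is unimodular and all vertices of $F$ are integral.

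For a set $N$ of $d$ vertices, let $\Delta(N)$ be the Gram determinant of the vectors from one of them to the others.
It vanishes exactly when $N$ lies in a hyperplane with isotropic normal.
The isometries act transitively on these hyperplanes, so $\Delta(N)=0$ is an irreducible hypersurface in $\mathcal{D}$.
Different sets give different hypersurfaces, as the vertices outside $N$ are unconstrained.
Therefore $\Delta(N)$ is a unit for all but at most one $N$.

Let $v$ be a new vertex with $\Delta(N(v))$ a unit.
After subtracting one of the equations $Q(z-p(w))=\lambda_w$ from the others we have a proper system, so $v$ is integral.
As $\nu'$ is a pole, some new vertex must therefore have $\nu'(\Delta(N(v)))>0$.
In particular $\nu'$ lies over a place $\nu$ of $F$.
Any new vertex with a different neighbourhood has a proper system, whose residual variety is the graph of a function of $z$.
That vertex is inert at $\nu$, and adding it first shows that $\nu'$ is even.
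\end{proof}

\section{Structural properties without minimality}\label{sec:structure}

\subsection{Rigid subgraphs}

We combine the argument of \cite{DNS2} with the weakly globally linked pairs of Jord\'an and Vill\'anyi. We need three results.
\begin{itemize}
\item[(a)] If a $d$-rigid graph contains $K_{d+1}$, then its $d$-realisation number is even or one \cite[Lem.~3.3, Prop.~3.4]{DNS2}.
\item[(b)] If $G$ is a spanning $d$-rigid subgraph of $G'$ on at least $d+1$ vertices, then $c_d(G')$ divides $c_d(G)$ \cite[Thm 1.1]{DNS1}.
\item[(c)] Let $G[S]$ be $d$-rigid, and let $J$ be a set of pairs in $S$, each joined by a path of $G$ internally disjoint from $S$. If $G+J$ is globally $d$-rigid, then so is $G$ \cite[Lem.~3.2, Cor.~4.2]{JV}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By (a) and (b), the graph $G+K_T$ is globally $d$-rigid for every set $T$ of at least $d+1$ vertices.
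Suppose that $G[S]$ is $d$-rigid, where $d+1\leq|S|<|V|$.
Let $T\subseteq S$ be the set of neighbours of a component of $G-S$.
Either $T=S$, or $T$ separates the globally $d$-rigid graph $G+K_S$.
Thus $|T|\geq d+1$ by Hendrickson's theorem, and $G+K_T$ is globally $d$-rigid.
Any two vertices of $T$ are joined through the chosen component, so (c) gives $c_d(G)=1$, a contradiction.
\end{proof}

\subsection{Complete bipartite graphs}

Let $\Gamma$ be the closure of the set of pairs $([X],[X^{-1}])$ of symmetric $(d+1)\times(d+1)$ matrices in a product of two projective spaces, and let $h_1,h_2$ be the hyperplane classes.
The number $\phi(d+1,j)=h_1^{j-1}h_2^{\dim\Gamma-j+1}[\Gamma]$ is the maximum likelihood degree of a generic linear concentration model.
These numbers are tabulated by Sturmfels and Uhler \cite[\S2.2]{SU}; in particular $\phi(5,6)=137$ and $\phi(5,7)=188$.

\begin{proposition}\label{prop:bipartite}
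Let $m,n\geq d+1$ and $m+n=\binom{d+2}{2}$. Then for all $t\geq0$,
\[
c_{d+t}(K_{m,n}*K_t)=\phi(d+1,m)+\phi(d+1,m+1).
\]
\end{proposition}

\begin{proof}
Put $r=d+2$. For non-zero $e,f\in\CC^r$, let $U_{e,f}$ be the set of invertible symmetric matrices $M$ with $Me=f$.
It is an open subset of an affine space of dimension $m+n$.
Let $Z_{e,f}$ be the closure of the set of pairs $([M],[M^{-1}])$ with $M\in U_{e,f}$.

\begin{claim}
For all $e,f$ we have $h_1^mh_2^n[Z_{e,f}]=\phi(d+1,m)+\phi(d+1,m+1)$.
\end{claim}

\begin{proof}
If $e\cdot f\neq0$, we may assume that $e=f$ is the last basis vector, so that the matrices are block diagonal.
Let $\widehat\Gamma$ be the variety of pairs $([X:s],[Y:s'])$ cut out by the equations of $\Gamma$ in $X,Y$.
Then $h_1^{a+1}h_2^{b+1}[\widehat\Gamma]=h_1^ah_2^b[\Gamma]$.
The variety $Z_{e,f}$ is the reduced irreducible divisor $\operatorname{tr}(XY)=(d+1)ss'$ in $\widehat\Gamma$.
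Its class is $(h_1+h_2)[\widehat\Gamma]$, which gives the formula.

If $e\cdot f=0$, write $f$ as a limit of vectors $f'$ with $e\cdot f'\neq0$.
The limit of the cycles $Z_{e,f'}$ is supported on pairs $([M],[W])$ with $MW$ scalar, $Me\in\langle f\rangle$ and $Wf\in\langle e\rangle$.
Where $M$ is invertible we have a family of linear spaces, so there the limit is $Z_{e,f}$ with multiplicity one.
It remains to show that the pairs with $MW=0$ have dimension less than $m+n$.

For these $Me=0$ or $Wf=0$, and by symmetry we assume the former.
Let $K=\ker M$ have dimension $j$.
The choices of $K\ni e$, of $[M]$, and of $[W]$ with image in $K$ give
\[
(j-1)(r-j)+\tbinom{r-j+1}{2}-1+\tbinom{j+1}{2}-1=m+n-1+(j-1)
\]
parameters.
If $K\not\subseteq f^\perp$, then $Wf\in\langle e\rangle$ imposes $j-1$ conditions on $W$.
Otherwise $K\subseteq f^\perp$ imposes $j-1$ conditions on $K$.
So the dimension is at most $m+n-1$.
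\end{proof}

Let $A,B$ be the parts of $K_{m,n}$.
Consider symmetric matrices $C$ of rank at most $r$, indexed by $\{\infty\}\cup A\cup B$, with $C_{\infty\infty}=c$, $C_{\infty v}=1$ and $C_{vv}=0$.
We claim that the realisation number is the number of such matrices that agree with a generic one on $A\times B$, where $c=0$ if $t=0$ and $c=1$ otherwise.
For $t=0$ take $C_{vw}=\ell_{vw}$.
For $t\geq1$, project along the affine span of $K_t$ and rescale, as in \cite{DG}.
This gives unit vectors in $\CC^{d+1}$ whose inner products $g_{vw}$ are prescribed on $A\times B$, and we take $C_{vw}=1-g_{vw}$.

Fix $e,f$ with $e\cdot f=c$.
A generic $C$ is the Gram matrix, for a generic form $M\in U_{e,f}$, of $e$ and generic vectors $\alpha_v$ with $M(\alpha_v)=0$ and $f\cdot\alpha_v=1$.
Put $\beta_b=M\alpha_b$.
The block of $C$ with rows $\{\infty\}\cup A$ and columns $\{\infty\}\cup B$ is $(e,\alpha_a)_{a\in A}^T(f,\beta_b)_{b\in B}$, and it has rank $r$.
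Rank factorisations are unique up to a change of basis.
Hence every symmetric matrix of rank $r$ with this block is the Gram matrix of the vectors $e,\alpha_a,M'^{-1}\beta_b$ for a unique $M'\in U_{e,f}$.
We are therefore counting the $M'\in U_{e,f}$ with
\[
M'(\alpha_a)=0\quad(a\in A),\qquad M'^{-1}(\beta_b)=0\quad(b\in B).
\]
Neither family of hyperplanes has a base point.
So for general $(\alpha,\beta)$ the intersection with $Z_{e,f}$ is finite and avoids the boundary, and it is reduced by generic smoothness.
Its size is the positive number in the claim.
The irreducible variety of triples $(M,\alpha,\beta)$ thus dominates the space of pairs $(\alpha,\beta)$, and so the pair coming from a generic $C$ is general.
\end{proof}

For $d=3$ the formula gives $c_3(K_{4,6})=38$ and $c_3(K_{5,5})=42$, in agreement with the solution counts known in sensor self-calibration \cite{KBTA}.

\begin{proof}[Proof of Theorem~\ref{thm:redundant}]
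By Proposition~\ref{prop:bipartite} the realisation number is $137+188=325$.
The graph has $d|V|-\binom{d+1}{2}+4$ edges, so it is not minimally $d$-rigid.
\end{proof}

\section{A criterion for odd realisation number}\label{sec:towers}

We will use poles at which the framework, once rescaled, tends to a framework whose edges all have length zero.

\begin{definition}
Let $\nu$ be a place of degree one of a mechanism $F$, so that $\mathcal{O}_\nu=k(F)[[\tau]]$.
A \emph{chart} at $\nu$ consists of a unimodular symmetric matrix $Y$ and affine coordinates
\[
u(v)=\bar u(v)+\tau u'(v)+O(\tau^2)\in\mathcal{O}_\nu^d
\qquad\text{such that}\qquad
\ell_{vw}=\tau^{-1}Y\big(u(v)-u(w)\big)
\]
for all vertices $v,w$. We say that $v$ \emph{sits at} $\bar u(v)$.
Two points $x,y$ are \emph{null-separated} if $\bar Y(x-y)=0$.
A \emph{cell} is a set of $d$ affinely independent points of $k(F)^d$ such that exactly two points of $k(F)^d$, its \emph{centres}, are null-separated from all of them.
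\end{definition}

\begin{lemma}\label{lem:cell}
Let $\nu$ have a chart, and add a vertex $v$ whose $d$ neighbours sit at the points of a cell.
Then $v$ splits, the chart extends to both places over $\nu$, and $v$ sits at one centre at each of them.
In both cases the coordinates of $u'(v)$ are algebraically independent over $k(F)$.
\end{lemma}

\begin{proof}
The residual solutions of the equations $Y(z-u(w))=\tau\lambda_w$ are the two centres, so Lemma~\ref{lem:split} applies.
Comparing coefficients of $\tau$ shows that the $d$ indeterminates $\lambda_w$ lie in $k(F)(u'(v))$.
\end{proof}

\begin{definition}
Fix a mechanism $F_0$ and a pole $\nu_0$ with a chart, and \emph{label} each vertex by the point at which it sits.
A \emph{tower} is a sequence $F_0\subset\dots\subset F_m$ with $m\geq2$, where $F_r$ is obtained from $F_{r-1}$ by adding a layer $V_r$.
For each new vertex $v$ we require the labels on $N(v)$ to form a cell.
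One centre is chosen as the \emph{label} of $v$, and the other is its \emph{decoy}.
\end{definition}

Call a place of $F_r$ \emph{regular} if it lies over $\nu_0$ and every vertex of $F_{r-1}$ sits at its label.
By Lemma~\ref{lem:cell} and induction, $F_r$ has exactly $2^{|V_r|}$ regular places, one for each way of putting the vertices of $V_r$ at their labels or decoys.
Each has degree one and uniformiser $\tau$.

\begin{proposition}\label{prop:tower}
Suppose that a tower satisfies the following conditions.
\begin{itemize}
\item[\textup{(T1)}] Every odd pole of $F_2$ lies over $\nu_0$.
\item[\textup{(T2)}] If $1\leq r<m$ and some vertex sits at its decoy at a regular place of $F_r$, then some vertex of $V_{r+1}$ is inert at that place.
\item[\textup{(T3)}] $V_m=\{v,w\}$, and of the four pairs formed by a centre for $v$ and a centre for $w$, an odd number are not null-separated.
\end{itemize}
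Then $F_m+vw$ is minimally $d$-rigid, and its $d$-realisation number is odd and greater than one.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:layer}, an odd pole of $F_m$ lies over an odd pole of every $F_r$.
By (T1) the pole of $F_1$ is regular, and by (T2) and induction they all are.
So the odd poles of $F_m$ are its four regular places.
At these, $\ell_{vw}$ has a simple pole if $v$ and $w$ sit at points that are not null-separated, and it is integral otherwise.
By (T3) the sum \eqref{eq:poles} is odd.
It is not one by Hendrickson's theorem.
\end{proof}

\section{Infinite families of graphs with odd realisation number}\label{sec:families}

\subsection{Dimension at least three}\label{sec:high}

Let $d\geq3$ and $D=\binom{d+1}{2}-1$.
We take $F_0=K_{d+1,D}$, with parts $A=\{a_0,\dots,a_d\}$ and $B=\{b_0,\dots,b_{D-1}\}$.
This graph is independent by \cite{BR}, and counting edges shows that it is a mechanism.

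\begin{lemma}\label{lem:base}
There is exactly one place $\nu_0$ of $F_0$ at which all squared distances within $A$ vanish.
It is a pole of degree one.
It has a chart in which $A$ sits at the origin and $B$ sits at generic points of the cone $\bar Y=0$.
\end{lemma}

\begin{proof}
Let $X$ be the Gram matrix of the vectors $p(a_i)-p(a_0)$, and let $u(v)$ list their inner products with $p(v)-p(a_0)$.
Write $X^{-1}=\tau^{-1}Y$ with $Y_{11}=1$, so that $\ell_{vw}=\tau^{-1}Y(u(v)-u(w))$.
The vectors $u(a_1),\dots,u(a_d)$ are the columns of $X$.
For $b\in B$ we have $u(b)=\omega_b+\frac12\diag X$, where $\omega_b=\frac12(\ell_{ba_0}-\ell_{ba_i})_{i=1}^d$.
Thus $L(F_0)=k(F_0)(\tau,Y)$, and
\begin{equation}\label{eq:base}
Y\big(\omega_b+\tfrac{\tau}{2}\diag Y^{-1}\big)=\tau\ell_{ba_0}\qquad(b\in B).
\end{equation}
The $D$ generic vectors $\omega_b$ lie on a unique quadric cone $Y_0$.
It is non-degenerate, the $\omega_b$ are generic points of it, and we may take $(Y_0)_{11}=1$.
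If $X$ vanishes at a place, then $X^{-1}$ has a pole whose leading coefficient vanishes on every $\omega_b$.
So $(\tau,Y)$ has residue $(0,Y_0)$ there.

At $(0,Y_0)$ the Jacobian of \eqref{eq:base} with respect to the $D$ free entries of $Y$ is invertible.
So this is a smooth $k(F_0)$-rational point of the curve \eqref{eq:base}, with local parameter $\tau$.
The unique branch through it gives a realisation with the prescribed edge lengths and with $\tau$ transcendental over them.
Its squared distances have the largest possible transcendence degree, so the branch is a place of $L(F_0)$.
It is a pole because the $\omega_b$ are not null-separated.
\end{proof}

Put $x_0=0$ and $y_j=\bar u(b_j)$ for $0\leq j\leq d$.
For $1\leq i\leq d$, let $x_i$ be the mirror image of $x_0$ in the affine span of $\{y_j:j\neq i\}$.

\begin{lemma}\label{lem:config}
For $1\leq i\leq d$, the set $\{y_j:j\neq i\}$ is a cell with centres $x_0,x_i$, and $\{x_j:j\neq i\}$ is a cell with centres $y_0,y_i$.
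If $S$ is a non-empty proper subset of one of these cells, then the points null-separated from all of $S$ form an irreducible quadric hypersurface in an affine subspace of dimension $d+1-|S|$.
No two of the $x_j$, and no two of the $y_j$, are null-separated.
\end{lemma}

\begin{proof}
The $y_j$ are affinely independent.
Every symmetric $d\times d$ matrix with zero diagonal is a Gram matrix of vectors on the cone, so any $s$ of the $y_j$, with $2\leq s\leq d$, form a generic simplex.
The points null-separated from such a simplex form a sphere of non-zero radius in a non-degenerate affine subspace of dimension $d+1-s$.
This is a pair of points if $s=d$, and is irreducible otherwise.
For $s=1$ we get a cone of rank $d\geq3$.
This proves all the statements about sets of points $y_j$.

The point $x_j$ is null-separated from $y_i$ unless $i=j\neq0$.
In that case it is not, since otherwise all of $y_0,\dots,y_d$ would lie on the bisector of $x_0$ and $x_j$.
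So the affine function $\bar Y(z-y_i)-\bar Y(z-y_0)$ vanishes at every $x_j$ except $x_i$.
Hence the $x_j$ are affinely independent, and $\{x_j:j\neq i\}$ spans the bisector of $y_0$ and $y_i$.
It is therefore a cell with these centres.

This shows that $(x_0;y_0,\dots,y_d)\mapsto(y_0;x_0,\dots,x_d)$ is a birational involution of the irreducible variety of tuples whose first point is null-separated from the others.
It preserves genericity, so the remaining statements pass from the $y_j$ to the $x_j$.
\end{proof}

We only consider towers that use these $2d$ cells. The next two lemmas give combinatorial conditions for (T2) and (T1).

\begin{lemma}\label{lem:T2}
Suppose that, for $1\leq r<m$, every $v\in V_r$ has a neighbour in $V_{r+1}$, and each such neighbour is also joined to a vertex of $F_{r-1}$ labelled by the decoy of $v$. Then \textup{(T2)} holds.
\end{lemma}

\begin{proof}
At the given place, choose $v^*\in V_{r+1}$ with a neighbour sitting at its decoy, and let $v_1,\dots,v_t$ be all such neighbours.
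Each $v_i$ sits at the same point as some $w_i\in N(v^*)$ belonging to $F_{r-1}$.
Subtract the equation for the edge $v^*w_i$ from that for $v^*v_i$, and divide by $\tau$. The residual equation is
\begin{equation}\label{eq:collision}
-2\bar Y\big(z-\bar u(w_i),\,u'(v_i)-u'(w_i)\big)=\lambda_{v_i}-\lambda_{w_i}.
\end{equation}
The other $d-t$ neighbours sit at a non-empty proper subset of a cell.
By Lemma~\ref{lem:config}, their residual equations confine $z$ to an irreducible quadric in an affine subspace of dimension $t+1$.
By Lemma~\ref{lem:cell}, the $t$ equations \eqref{eq:collision} cut this subspace in a line of generic direction, so the system is proper.
They also determine the $\lambda_{v_i}$ from the other unknowns, so the residual variety is irreducible.
Hence $v^*$ is inert.
\end{proof}

\begin{lemma}\label{lem:T1}
Suppose that $V_1$ contains vertices $v_1,\dots,v_{d-1}$ with $N(v_i)=\{b_0,\dots,b_d\}\setminus\{b_i\}$, and that $V_2$ contains a vertex $v^*$ with $N(v^*)=\{a_0,v_1,\dots,v_{d-1}\}$. Then \textup{(T1)} holds.
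\end{lemma}

\begin{proof}
Let $\nu\neq\nu_0$ be a pole of $F_0$.
By Lemma~\ref{lem:layer}, it suffices to show that all places over $\nu$ are even once $v_1,\dots,v_{d-1},v^*$ have been added.

Let $M$ be the Cayley--Menger matrix of $A$.
It is indexed by $\{\infty\}\cup A$, with $M_{\infty\infty}=0$, $M_{\infty a}=1$ and $M_{aa'}=\ell_{aa'}$.
Write $e_\infty,e_a$ for the standard basis, and put
\[
W=M^{-1},\qquad \one=Me_\infty=(0,1,\dots,1),\qquad \beta_v=(1,\ell_{va_0},\dots,\ell_{va_d}),\qquad\alpha_v=W\beta_v .
\]
Then $\alpha_a=e_a$ for $a\in A$. The Cayley--Menger matrix of all the vertices has rank $d+2$, so
\begin{equation}\label{eq:CM}
\ell_{vw}=\alpha_v\cdot\beta_w=M(\alpha_v,\alpha_w)=W(\beta_v,\beta_w),\qquad\alpha_v\cdot\one=1 .
\end{equation}
In particular $z=\alpha_{v_i}$ is given by the system
\begin{equation}\label{eq:first}
z\cdot\one=1,\qquad z\cdot\beta_b=\lambda_b\quad(b\in N(v_i)),\qquad M(z)=0.
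\end{equation}
Let $\eta_i\in\one^\perp$ be the direction of the line defined by its linear equations.

Let $\nu(M)$ be the least valuation of an entry of $M$.
Let $\bar M$ be the residue of $M$ after dividing by such an entry, and define $\nu(W)$ and $\bar W$ likewise.
We have $\nu(M)\leq0$, and $\nu(W)\leq0$ since $W\one=e_\infty$.
As $\nu$ is a pole, \eqref{eq:CM} shows that they are not both zero.
Hence $\bar M\bar W=0$, and $\nu$ is non-trivial on $\CC(M)$.
Let $\kappa$ be the algebraic closure of the residue field of $\CC(M)$.

\begin{claim}\label{cl:generic}
The entries of $\bar W$ generate a field of transcendence degree $D$ over $\CC$.
The direction $\eta_i$ is generic in $\one^\perp$ over $\kappa$ for some $i\in\{1,2\}$, and for every $i$ if $\bar W$ has rank at least three.
\end{claim}

\begin{proof}
The field $\CC(M)$ has transcendence degree $D+1$, so $\kappa$ has transcendence degree at most $D$.
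The $D$ vectors $\beta_b$ have $(d+1)D$ algebraically independent coordinates, and lie on the $d$-dimensional variety $Z=\{\beta:\beta\cdot e_\infty=1,\ \bar W(\beta)=0\}$.
This gives the first statement.
It also shows that the $\beta_b$ are independent generic points, over $\kappa$, of components of $Z$.

Project along $\one$ to affine $d$-space, where $\eta_i$ describes the hyperplane through the images of the $\beta_b$ with $b\in N(v_i)$.
The image of a component of $Z$ is dense in the whole space, in an irreducible quadric, or in a hyperplane.
The last case needs $\bar W$ to have rank at most two.
Given $d$ such images that are not all the same hyperplane, a general hyperplane is spanned by one point from each.
Finally, the images of $\beta_{b_0},\dots,\beta_{b_d}$ are affinely independent.
The sets $N(v_1)$ and $N(v_2)$ overlap and cover $b_0,\dots,b_d$, so the exceptional case cannot occur for both.
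\end{proof}

Suppose that $\bar M$ has rank at least three.
Then it is irreducible and does not vanish on $\one^\perp$, so $\bar M(\eta_i)\neq0$ for some $i$.
By \eqref{eq:first} the vertex $v_i$ is inert, and we are done.

As $\bar M$ has zero diagonal, the only other possibility is that $\bar M(z)=(\xi\cdot z)(\xi'\cdot z)$, where $\xi,\xi'$ have disjoint non-empty supports.
If $\nu(M)=0$, then row $\infty$ forces $\xi,\xi'$ to be multiples of $e_\infty,\one$ in some order, which means that $\nu=\nu_0$.
So $\nu(M)<0$, and both supports lie in $A$.

\begin{claim}
The supports of $\xi$ and $\xi'$ partition $A$, and $\bar W$ has rank $d$.
\end{claim}

\begin{proof}
As $\bar M\bar W=0$, the matrix $\bar W$ is a quadratic form on the $d$-dimensional space $P=\kappa^{d+2}/\langle\xi,\xi'\rangle$.
Up to scale, such forms have $D$ parameters.
If $\one\in\langle\xi,\xi'\rangle$, then $\xi,\xi'$ are multiples of the indicator vectors of a partition of $A$, and $\bar W$ is a generic form on $P$ by Claim~\ref{cl:generic}.
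Otherwise the condition $\bar W\one\in\langle e_\infty\rangle$ defines a linear space of forms on $P$ of codimension $d-1$, which contains non-degenerate forms.
The pair $([\xi],[\xi'])$ has at most $d-1$ parameters, and fewer unless the supports cover $A$.
By Claim~\ref{cl:generic}, the supports cover $A$ and $\bar W$ is generic in this linear space.
\end{proof}

Now every $\eta_i$ is generic, so every system \eqref{eq:first} is proper.
Add $v_1,\dots,v_{d-1}$ and fix any place over $\nu$. We finish by showing that $v^*$ is inert there.
The vectors $\alpha_i=\alpha_{v_i}$ are integral.
Each residue $\bar\alpha_i$ lies on one of the two hyperplanes cut by $\xi^\perp$ and $\xi'^\perp$ in $\{z\cdot\one=1\}$.
They are independent generic points of these over $\kappa(\nu)$, because they determine the $d(d-1)$ new edge lengths.
We may assume that $e_{a_0}\in\xi^\perp$, so that $e_{a_0}\notin\xi'^\perp$.

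\smallskip\noindent\emph{Case 1: some $\bar\alpha_i$ lies in $\xi'^\perp$.}
The vector $z=\beta_{v^*}$ is given by
\[
z\cdot e_\infty=1,\qquad z\cdot e_{a_0}=\lambda_{a_0},\qquad z\cdot\alpha_i=\lambda_{v_i},\qquad W(z)=0.
\]
Modulo $\langle e_\infty,e_{a_0}\rangle$, the space $\xi'^\perp$ becomes the whole quotient and $\xi^\perp$ becomes a hyperplane.
So the residual linear equations define a line whose direction is generic in $\langle e_\infty,e_{a_0}\rangle^\perp$.
The image of this space in $P$ has dimension $d-1>d/2$, so $\bar W$ does not vanish on it.
Thus the system is proper. As $\bar W$ has rank $d\geq3$, the vertex $v^*$ is inert.

\smallskip\noindent\emph{Case 2: every $\bar\alpha_i$ lies in $\xi^\perp$.}
Choose $a$ in the support of $\xi$, so that $\mu=\ell_{a_0a}$ has valuation $\nu(M)$.
With respect to $M$ there is an orthogonal splitting $\mathcal{O}_\nu^{d+2}=\langle e_{a_0},e_a\rangle\oplus\Lambda$, where $\Lambda$ has residue $\ker\bar M$.
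Since $\bar W$ has rank $d$, the restriction of $M$ to $\Lambda$ is $s$ times a unimodular form, where $\nu(s)=-\nu(W)\geq0$.
So $Q=s^{-1}M$ is unimodular on the sublattice
\[
\Lambda'=\langle e_{a_0},(s/\mu)e_a\rangle\oplus\Lambda .
\]
Extend scalars to the chosen place, and write $\alpha_i=\rho_i(e_{a_0}+\sigma_ie_a+z_i)$ with $z_i\in\Lambda$.
By genericity the $\rho_i$ are units and the $\bar z_i$ are independent and generic.
The equation $M(\alpha_i)=0$ gives $\sigma_i=-(s/2\mu)Q(z_i)$.
Hence the $\alpha_i$ lie in $\Lambda'$, where their residues are independent generic points of the projective quadric $\bar Q=0$.

Put $f=se_\infty$. The function $Q(f,\alpha)=\one\cdot\alpha$ is integral on $\Lambda'$, so $f\in\Lambda'$.
Also $Q(f)=Q(e_{a_0})=0$ and $Q(f,e_{a_0})=1$.
The vector $z=s\alpha_{v^*}$ is given by
\[
Q(z,f)=s,\qquad Q(z,e_{a_0})=\lambda_{a_0},\qquad Q(z,\alpha_i)=\lambda_{v_i},\qquad Q(z)=0,
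\]
and we take residues in a basis of $\Lambda'$.
The direction of the residual line is generic in the orthogonal complement of $\bar f$ and $\bar e_{a_0}$.
This space is non-degenerate, so the system is proper.
The first and last residual equations define a paraboloid if $\bar s\neq0$, and a cone of rank $d$ if $\bar s=0$.
Both are irreducible, so $v^*$ is inert.
\end{proof}

\begin{example}
Let $d=3$. Starting from $K_{4,5}$, join $v_i$ to $\{b_0,b_1,b_2,b_3\}\setminus\{b_i\}$ for $i=1,2,3$.
Then join $v$ to $a_0,v_1,v_2$, join $w$ to $a_0,v_1,v_3$, and add the edge $vw$.
Label $v_i$ by $x_i$.
Lemmas~\ref{lem:T2} and~\ref{lem:T1} apply, and three of the pairs in (T3) are not null-separated.
So this graph on $14$ vertices has odd $3$-realisation number.
\end{example}

We now describe our family.
A new vertex has \emph{type} $i$ if its centres are $x_0,x_i$ (in odd layers) or $y_0,y_i$ (in even layers).
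We call $x_0,y_0$ the \emph{inner} labels and the others \emph{outer}.
Choose $2\leq t<m$ and sizes $d=s_1=\dots=s_t\geq s_{t+1}\geq\dots\geq s_m=2$.
The layer $V_r$ has one vertex of each type $1,\dots,s_r$, and the vertex of type $i$ in $V_1$ is joined to $\{b_0,\dots,b_d\}\setminus\{b_i\}$.
\begin{itemize}
\item If $r=1$ or $r\geq t$, give $V_r$ outer labels. Join the vertex of type $i$ in $V_{r+1}$ to all vertices of $V_r$ whose type is not $i$.
\item If $2\leq r<t$, give $V_r$ inner labels when $r\equiv0,3\pmod 4$ and outer labels otherwise. Join the vertex of type $i$ in $V_r$ to its \emph{successor}, the vertex of type $i+1\pmod d$ in $V_{r+1}$.
\end{itemize}
In both cases, the remaining neighbours of a vertex in $V_{r+1}$ are arbitrary vertices of $F_{r-1}$ carrying the labels that complete its cell.
For $r=1$ we use $a_0$. For $r\geq2$ such vertices exist, since all the $x_j$ and $y_j$ occur as labels in $F_1$.

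The cell for a vertex of type $j$ in $V_{r+1}$ contains both centres for each type $i\neq j$ in $V_r$.
So Lemmas~\ref{lem:T2} and~\ref{lem:T1} apply.
By Lemma~\ref{lem:config}, exactly three of the pairs in (T3) are not null-separated.
Hence all these towers satisfy Proposition~\ref{prop:tower}.

\subsection{Dimension two}\label{sec:plane}

In the plane the cone $\bar Y=0$ is a pair of lines, so we need a different base.
Take $F_0=K_{2,4}$, with parts $\{a,a'\}$ and $\{b_0,\dots,b_3\}$.
Put $\theta_j=\ell_{ab_j}$, $\theta'_j=\ell_{a'b_j}$ and $\delta_j=\theta_j-\theta_j'$.
A place at which $\ell_{aa'}$ is a unit is not a pole.
For the other places we use the form $Y(\xi,\zeta)=\xi\zeta$, put $u(a)=(0,0)$, and solve for $u(b_j)=(\xi,\zeta)$:
\[
\begin{array}{lllll}
\nu(\ell_{aa'})>0:&\tau=\ell_{aa'},&u(a')=(\tau,\tau),&\xi\zeta=\tau\theta_j,&\xi+\zeta=\delta_j+\tau;\\[2pt]
\nu(\ell_{aa'})<0:&\tau=1/\ell_{aa'},&u(a')=(1,1),&\xi\zeta=\tau\theta_j,&\xi+\zeta=1+\tau\delta_j.
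\end{array}
\]
In both cases the two solutions lie in $k(F_0)[[\tau]]$, and one sits on each coordinate axis.
So these places have degree one and have charts.
They correspond to the choices of an axis for each $b_j$, up to exchanging the axes.

Let $\nu_0$ be the place of the first kind where $b_0$ sits at $(0,\delta_0)$ and $b_j$ sits at $x_j=(\delta_j,0)$ for $j=1,2,3$.
Put $x_0=(0,0)$ and $y_j=x_j+(0,\delta_0)$ for $0\leq j\leq 3$.
The only pairs of these eight points that are not null-separated are the $\{x_i,y_j\}$ with $i\neq j$.
Such a pair is a cell with centres $x_j,y_i$.

\begin{lemma}\label{lem:unit}
Consider a place with a chart in which $Y=\xi\zeta$.
If $\ell_{vw}$ is a unit, then a new vertex joined to $v$ and $w$ is inert.
This applies whenever $v$ was added after $w$ as in Lemma~\ref{lem:cell}, and $v,w$ sit at distinct null-separated points.
\end{lemma}

\begin{proof}
Translate and rescale the two coordinates so that squared length is $\xi\zeta$ and the two vertices are at $(0,0)$ and $(1,\ell_{vw})$.
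The new vertex then has a proper system whose residual variety is the graph of a function, so it is inert.
In the second situation $\ell_{vw}$ has residue $2Y(\bar u(v)-\bar u(w),u'(v)-u'(w))$, which is non-zero by Lemma~\ref{lem:cell}.
\end{proof}

From now on $j$ ranges over $\{1,2,3\}$ and is read modulo three.

\begin{lemma}\label{lem:T1plane}
Suppose that $V_1=\{v_1,v_2,v_3\}$ with $N(v_j)=\{b_0,b_j\}$, and $V_2=\{w_1,w_2,w_3\}$ with $N(w_j)=\{v_j,b_{j+1}\}$. Then \textup{(T1)} holds.
\end{lemma}

\begin{proof}
Let $\nu\neq\nu_0$ be a pole of $F_0$. We use Lemma~\ref{lem:unit} throughout.
If $\nu(\ell_{aa'})>0$, then some $b_j$ sits on the same axis as $b_0$.
So $\ell_{b_0b_j}$ has residue $(\delta_0-\delta_j)(\theta_0/\delta_0-\theta_j/\delta_j)\neq0$, and $v_j$ is inert.

If $\nu(\ell_{aa'})<0$, then each of $b_0,\dots,b_3$ sits at $(1,0)$ or $(0,1)$.
If $b_0$ and some $b_j$ sit at different points, then $v_j$ splits and sits at $(0,0)$ or $(1,1)$, and so $w_j$ is inert.
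Otherwise we may assume that all four sit at $(1,0)$.
Then $u(b_j)-u(b_0)=\tau g_j$ with $\bar g_j=(\theta_0'-\theta_j',\theta_j-\theta_0)$.
For $z=u(v_1)-u(b_0)$ we have
\[
Y(z)=\tau\ell_{v_1b_0},\qquad \ell_{v_1b_j}=\ell_{v_1b_0}-2Y(z,g_j)+\tau Y(g_j).
\]
Taking $j=1$ shows that $v_1$ splits, and that $\bar z$ is $\ell_{v_1b_1}-\ell_{v_1b_0}$ times a vector over $k(F_0)$.
Taking $j=2$ shows that $\ell_{v_1b_2}$ has residue $\ell_{v_1b_0}+c(\ell_{v_1b_1}-\ell_{v_1b_0})$ for some $c\in k(F_0)$.
This is non-zero, so $w_1$ is inert.
\end{proof}

Start with these two layers, and label $v_j$ by $y_j$.
A later vertex has \emph{type} $j$ if its centres are $x_j,y_{j+1}$; thus $w_j$ has type $j$.
A \emph{successor} of a vertex $v\in V_r$ of type $j$ is a vertex of $V_{r+1}$ joined to $v$ and to an arbitrary vertex of $F_{r-1}$ with the following label.
\begin{itemize}
\item If $v$ is labelled $x_j$, use $y_{j-1}$. The successor has type $j-1$.
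\item If $v$ is labelled $y_{j+1}$, use $x_{j-1}$. The successor has type $j+1$.
\end{itemize}
Choose $2\leq t<m$.
For $2\leq r<t$, give all of $V_r$ their $x$-labels if $r$ is even and their $y$-labels if $r$ is odd, and let $V_{r+1}$ consist of one successor of each vertex.
Label the vertices of $V_t$ of types $1,2,3$ by $x_1,y_3,x_3$.
Let $V_{t+1}$ consist of a vertex joined to the first two, which has type $3$, and a successor of the third, which has type $2$.
From then on use $x$-labels and take successors.

Whenever a vertex of $V_r$ sits at its decoy, its neighbour in $V_{r+1}$ is joined to two vertices sitting at distinct null-separated points.
So (T2) holds by Lemma~\ref{lem:unit}.
The two vertices of $V_m$ have types $j$ and $j+1$ for some $j$, and $\{x_j,y_{j+2}\}$ is the only pair in (T3) that is not null-separated.
Hence all these towers satisfy Proposition~\ref{prop:tower}.

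\subsection{Counting the graphs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the towers of Section~\ref{sec:high} if $d\geq3$, and those of Section~\ref{sec:plane} if $d=2$.
By Proposition~\ref{prop:tower}, each gives a minimally $d$-rigid graph whose $d$-realisation number is odd and greater than one.
The first $t$ layers have size $s=\max\{d,3\}$.
If $d\geq3$ the remaining layers can have any total size of at least four, and if $d=2$ they can have any positive even total size.
So we can reach every large number $n$ of vertices with $st=n-O(1)$.

Fix the sizes of the layers, and let $2\leq r<t$.
Each vertex of $V_{r+1}$ has $d-1$ neighbours chosen freely among the vertices of $F_{r-1}$ with prescribed labels.
Each of these labels occurs in $F_1$, and in any four consecutive layers before $V_t$.
So it occurs at least $r/8$ times in $F_{r-1}$.
On a fixed set of named vertices we therefore obtain at least
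\[
\prod_{r=2}^{t-1}(r/8)^{s(d-1)}=n^{(d-1)n}e^{-O(n)}
\]
different graphs.

The edges from vertices to their successors form $s$ disjoint paths covering $V_2\cup\dots\cup V_t$.
Given the abstract graph, all the names can be recovered from the edge set of these paths and the names of $O(1)$ vertices.
So each isomorphism class occurs at most $2^{dn}n^{O(1)}$ times, and the theorem follows.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{BR} E.~D.~Bolker and B.~Roth. When is a bipartite graph a rigid framework? \emph{Pacific J. Math.} 90 (1980), 27--44.

\bibitem{DG} S.~Dewar and G.~Grasegger. The number of realisations of a rigid graph in Euclidean and spherical geometries. arXiv:2309.16416.

\bibitem{DNS1} S.~Dewar, A.~Nixon and B.~Smith. The $d$-dimensional realisation number of a rigid graph. arXiv:2602.20766.

\bibitem{DNS2} S.~Dewar, A.~Nixon and B.~Smith. Odd realisation numbers of rigid graphs. arXiv:2611.12245.

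\bibitem{GHT} S.~J.~Gortler, A.~D.~Healy and D.~P.~Thurston. Characterizing generic global rigidity. \emph{Amer. J. Math.} 132 (2010), 897--939.

\bibitem{GT} S.~J.~Gortler and D.~P.~Thurston. Generic global rigidity in complex and pseudo-Euclidean spaces. In \emph{Rigidity and Symmetry}, Springer, 2014, 131--154.

\bibitem{GEL} G.~Grasegger, B.~El Hilany and N.~Lubbes. Coupler curves of moving graphs and counting realizations of rigid graphs. \emph{Math. Comp.} 93 (2024), 459--504.

\bibitem{GLS} G.~Grasegger, J.~Legersk\'y and J.~Schicho. Graphs with flexible labelings. \emph{Discrete Comput. Geom.} 62 (2019), 461--480.

\bibitem{Hen} B.~Hendrickson. Conditions for unique graph realizations. \emph{SIAM J. Comput.} 21 (1992), 65--84.

\bibitem{JO} B.~Jackson and J.~C.~Owen. Equivalent realisations of a rigid graph. \emph{Discrete Appl. Math.} 256 (2019), 42--58.

\bibitem{JV} T.~Jord\'an and S.~Vill\'anyi. Globally linked pairs of vertices in generic frameworks. arXiv:2307.04451.

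\bibitem{KBTA} Y.~Kuang, S.~Burgess, A.~Torstensson and K.~\AA str\"om. A complete characterization and solution to the microphone position self-calibration problem. In \emph{Proc. IEEE ICASSP}, 2013.

\bibitem{Sti} H.~Stichtenoth. \emph{Algebraic Function Fields and Codes}. Second edition, Springer, 2009.

\bibitem{SU} B.~Sturmfels and C.~Uhler. Multivariate Gaussians, semidefinite matrix completion, and convex algebraic geometry. \emph{Ann. Inst. Statist. Math.} 62 (2010), 603--638.

\end{thebibliography}
}

\end{document}
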